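\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Contracting on Research Results\\ in Large State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who buys an experiment from a researcher with a private cost and can pay only for the realized result. With two states this restriction is harmless \citep{Y2022}. With more states, replicating the optimal contract on methods requires a strong monotonicity condition \citep{W2025}. We show that the restriction is harmless again when there are infinitely many states, even under limited liability. For every decision problem, continuous posterior-separable cost and finite type distribution, a single nonnegative payment schedule comes arbitrarily close to the best menu of contracts on the experiment itself. With $n$ states, entropy cost and payoffs in $[0,1]$, the worst-case loss is of exact order $1/n$ if fines are allowed and $1/\sqrt n$ if they are not.
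\end{abstract}

\section{Introduction}

Those who commission research can usually check what was found more easily than how it was found. A health authority sees the evidence from a vaccine trial, but it may not know what else the trial could have shown, or what the trial cost the developer. It would like to announce one schedule of rewards for evidence and leave the design to the researcher. The question is how much it gives up by doing so.

\citet{Y2022} shows that with two states it gives up nothing. \citet{W2025} takes the model to any finite state space and finds an obstacle. Facing a single schedule, a researcher can build a new experiment out of results that were meant for different types. When the optimal experiments have full dimension, this can be deterred at no extra cost exactly when they are \emph{strongly $c$-monotone}. Otherwise, Wang restores the equivalence by asking the researcher to report his type and punishing results that do not fit the report. These findings suggest that Yoder's conclusion is special to two states.

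This paper shows that the obstacle disappears in large state spaces. We compare the principal's values under the two regimes, which allows her to adjust the experiments she asks for. Our main result, Theorem \ref{thm:main}, is that the values coincide whenever the prior has events of arbitrarily small positive probability. This covers every prior with infinite support on a Euclidean space. No monotonicity, symmetry or dimension condition is imposed on the optimal experiments. Moreover, the principal needs neither reports nor fines. It suffices to use schedules of the form
\begin{equation}\label{eq:intro}
t(p)=\min_k\Big\{\theta_k\,c(p)+U_k\,\frac{p(E)}{p_0(E)}\Big\}.
\end{equation}
Here $p_0$ is the prior, $p$ is the realized posterior, $\theta_kc(p)$ is its cost to type $k$, $U_k$ is that type's information rent, and $E$ is an unlikely event.

Each term in \eqref{eq:intro} reimburses a type's cost and pays his rent as a fair bet on $E$. No experiment changes the value of a fair bet, so no type can earn more than his rent. To earn all of it, he designs his experiment so that $p(E)$ is proportional to $c(p)$ across its results. Any one result then reveals the cost of the whole experiment. Every experiment can be given this property by changing what it does on $E$ alone, and the change is cheap because $E$ is unlikely. With bounded fines that are never paid, the equivalence extends to arbitrary private cost functions (Theorem \ref{thm:general}).

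We then return to finite state spaces. If fines are allowed, paying for results costs at most the value of one dimension of the belief simplex (Theorem \ref{thm:plane}). Under entropy cost, the loss is therefore zero as soon as two states have the same payoffs. Finally, Theorem \ref{thm:rates} determines the worst-case loss under entropy cost, over all priors, payoffs in $[0,1]$ and type distributions. It is of order $1/n$ with fines and of order $1/\sqrt n$ without them. The loss thus vanishes at a rate that does not depend on the number of types or actions.

\textbf{Related Literature.} --- The model is that of \citet{Y2022} and \citet{W2025}. In later work, \citet{W2026} adds hidden investment to the methods-based problem and treats its value as an upper bound for weaker contracting technologies. \citet{RS2017} study contractible results when the cost is known, and show that limited liability alone causes no loss. With a private cost it does cause one, by Theorem \ref{thm:rates}. The symmetric experiments of \citet{RS2017} and \citet{W2025} are a special case of the certified experiments introduced below; see Appendix \ref{app:B}. We do not consider unverifiable results, which are studied by \citet{WZ2022}.

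An older literature asks when noisy observation of a risk-neutral agent's action adds nothing to the cost of screening \citep{LT1986,MR1989,CGR1992}. Those results allow unrestricted transfers. Under limited liability, \citet{GM2022} and \citet{L2025} give conditions for one contract to do as well as a menu, while \citet{CCLXZ2024} show that menus can do much better in general. In these three papers the action is hidden on both sides of the comparison, whereas our benchmark lets the principal observe it. Unlikely events also remove an agency cost in \citet{M1999}, but there they trigger very large punishments. The payments in \eqref{eq:intro} stay between $0$ and $\theta_1c(p)$, where $\theta_1$ is the highest cost type.

Our proofs use the ironing of \citet{M1981}, the concavification of \citet{KG2011}, the logit formula of \citet{MM2015}, and the profit-sharing argument of \citet{MP2017}. One lower bound uses a random construction of the kind introduced by \citet{K1977}.

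\section{Model Setting}

\subsection{Notations}

The state $\omega$ lies in a measurable space $\Omega$ with prior $p_0$. A \emph{belief} is a probability measure $p$ that has a bounded density $x$ with respect to $p_0$, and we identify $p$ with $x$ when convenient. The set of beliefs is $\mathcal P$. For a finite set $S$, $\Delta(S)$ is the set of distributions on $S$. When $\Omega$ is finite, we write $n=|\Omega|\ge2$ and assume full support, so $\mathcal P=\Delta(\Omega)$.

Expectation under $p_0$ is $\E_0$. The inner product and norm of $L^2(p_0)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The usual norms on $\R^d$ are $|\cdot|_1$ and $|\cdot|_2$. Relative entropy is $\KL$, and logarithms are natural. Put
\[
\eta=\inf\{p_0(E):p_0(E)>0\}.
\]
With $n$ states, $\eta\le1/n$. We call the prior \emph{rich} if $\eta=0$. This holds whenever there are infinitely many disjoint events of positive probability.

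\subsection{Setup}

The principal (she) has a finite action set $A$ and measurable payoffs $u_a:\Omega\to[0,1]$. Her value at belief $p$ is $v(p)=\max_a\int u_a\,dp$. An \emph{experiment} is a finitely supported distribution $\tau$ over beliefs with mean $p_0$, and $X$ is the set of experiments. Equivalently, it is a finite signal structure $\pi(s|\omega)$, in which signal $s$ has probability $q_s=\E_0\pi(s|\cdot)$ and induces the posterior $p_s$ with density $\pi(s|\cdot)/q_s$. Write
\[
V(\tau)=\E_\tau[v(p)],\qquad C(\tau)=\E_\tau[c(p)].
\]
The researcher (he) has type $\theta_k$ with probability $f_k>0$, where $\theta_1>\dots>\theta_N>0$. Experiment $\tau$ costs him $\theta_kC(\tau)$. Both parties are risk neutral, and his outside option is zero.

The function $c:\mathcal P\to\R_+$ is convex with $c(p_0)=0$. It is also \emph{continuous}, in the sense that $c(x_j)\to c(x)$ whenever the densities $x_j$ are uniformly bounded and converge to $x$ in $L^1(p_0)$. For finite $\Omega$ this is ordinary continuity, as in \citet{W2025}. For infinite $\Omega$ it is implied by continuity in total variation. It holds for every \emph{divergence cost} $c(x)=\E_0\varphi(x)$, where $\varphi:\R_+\to\R_+$ is continuous and convex with $\varphi(1)=0$. The \emph{entropy cost} has $\varphi(y)=y\log y-y+1$, so that $C$ is the mutual information between signal and state. Continuity does exclude costs under which learning about an event stays expensive as the event becomes unlikely.

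A \emph{methods-based contract} is a list $(\tau_k,T_k)_{k\le N}$ of experiments and payments. It is incentive-compatible (IC) and individually rational (IR) if
\[
U_k:=T_k-\theta_kC(\tau_k)\ \ge\ \max\{0,\;T_j-\theta_kC(\tau_j)\}\qquad\text{for all }j,k.
\]
Let $\Pi^M$ be the supremum of $\sum_kf_k[V(\tau_k)-T_k]$ over such contracts.

A \emph{results-based contract} is one function $t:\mathcal P\to\R$. There is no type report. Each type chooses optimally between rejecting it and running some $\tau\in X$ for the payoff $\E_\tau[t-\theta_kc]$. Let $\Pi^R$ be the supremum of the principal's expected payoff over all $t$ and all optimal responses. Let $\Pi^+$ be the same supremum under \emph{limited liability}, $t\ge0$. We count rejection as the uninformative experiment with zero payment. The responses to any $t$ then form an IC and IR methods-based contract, so
\[
\Pi^+\le\Pi^R\le\Pi^M .
\]

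\section{Methods-based Contracting}

We need the value of the screening problem when the available experiments are restricted. For nonempty $Y\subseteq X$, let $\Pi^M(Y)$ be the methods-based value when all $\tau_k$ must lie in $Y$. The next lemma is the standard ironed form of the reduction in \citet{Y2022}.

\begin{lemma}\label{lem:iron}
There are \emph{ironed virtual types} $g_1\ge\dots\ge g_N>0$, which depend only on the type distribution and satisfy $\sum_kf_kg_k=\theta_1$, such that for every nonempty $Y\subseteq X$,
\[
\Pi^M(Y)=\sum_kf_k\sup_{\tau\in Y}\,[V(\tau)-g_kC(\tau)].
\]
This value is approached by contracts with $U_1=0$. For two equally likely types, $g_1=2\theta_1-\theta_2$ and $g_2=\theta_2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:iron}]
The proof is in Appendix \ref{app:A}.
\end{proof}

Write $W(g)=\sup_{\tau\in X}[V(\tau)-gC(\tau)]$, so that $\Pi^M=\sum_kf_kW(g_k)$. The lemma lets us modify the experiments one at a time, without keeping track of their order.

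\section{Results-based Contracting}

\subsection{Results that certify their cost}

\begin{definition}
A \emph{gauge} is an affine function $r:\mathcal P\to\R$ with $r(p_0)=1$. An experiment $\tau$ is \emph{certified} by $r$ if
\[
r(p)\ge0\quad\text{and}\quad c(p)=C(\tau)\,r(p)\qquad\text{for all }p\in\supp\tau .
\]
The set of such experiments is $X_r$.
\end{definition}

Every gauge certifies the uninformative experiment. Our main example is $r_E(p)=p(E)/p_0(E)$, which is nonnegative on all of $\mathcal P$.

\begin{proposition}\label{prop:cert}
Let $(\tau_k,T_k)_k$ be IC and IR, with every $\tau_k$ certified by $r$. Under the contract
\begin{equation}\label{eq:t}
t(p)=\min_j\{\theta_jc(p)+U_jr(p)\},
\end{equation}
$\tau_k$ is an optimal response for type $k$, and $\E_{\tau_k}[t]=T_k$. Hence $\Pi^R\ge\Pi^M(X_r)$. If $r\ge0$ on $\mathcal P$, then $\Pi^+\ge\Pi^M(X_r)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cert}]
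Every experiment $\tau$ has $\E_\tau[r]=1$. Thus $\E_\tau[t-\theta_kc]\le U_k\E_\tau[r]=U_k$. On the support of $\tau_k$,
\[
t(p)=r(p)\min_j\{\theta_jC(\tau_k)+U_j\}=r(p)\,T_k,
\]
because IC gives $\theta_jC(\tau_k)+U_j\ge T_k$, with equality at $j=k$. So $\tau_k$ is paid $T_k$ on average and attains the bound $U_k\ge0$. If $r\ge0$, every term in \eqref{eq:t} is nonnegative.
\end{proof}

It remains to find certified experiments close to the ones the principal wants. Moving a posterior to adjust $r$ also changes its cost, so we use a fixed point.

\begin{lemma}\label{lem:fix}
Let $r$ be a gauge and $S$ a finite set. For each $\rho\in\Delta(S)$, let $\tau^\rho$ be an experiment that yields $p_s^\rho$ with probability $q_s^\rho>0$, for $s\in S$. Suppose that $q_s^\rho r(p_s^\rho)=\rho_s$ and that $w_s(\rho):=q_s^\rho c(p_s^\rho)$ is continuous in $\rho$. Then some $\tau^\rho$ is certified by $r$.
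\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fix}]
We have $w_s(\rho)\ge0$ and $\sum_sw_s(\rho)=C(\tau^\rho)$. So $\rho\mapsto(\rho+w(\rho))/(1+C(\tau^\rho))$ maps $\Delta(S)$ continuously into itself. By Brouwer's theorem it has a fixed point, at which $w_s(\rho)=C(\tau^\rho)\rho_s$. Divide by $q_s^\rho$.
\end{proof}

\subsection{Infinitely many states}

\begin{theorem}\label{thm:main}
If the prior is rich, then $\Pi^+=\Pi^R=\Pi^M$. The common value is approached by contracts of the form \eqref{eq:intro} that satisfy $0\le t\le\theta_1c$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an experiment $\tau$ with signal structure $\pi$, and an event $E$ with $0<p_0(E)<1$. Let $S$ be the set of signals that have positive probability outside $E$. For $\rho\in\Delta(S)$, let $\tau^\rho$ be generated by
\begin{equation}\label{eq:overwrite}
\pi^\rho(s|\omega)=\begin{cases}\rho_s&\text{if }\omega\in E,\\ \pi(s|\omega)&\text{if }\omega\notin E.\end{cases}
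\end{equation}
Bayes' rule gives $q_s^\rho\,r_E(p_s^\rho)=\rho_s$. The probabilities $q_s^\rho$ are bounded away from zero in $\rho$. The posterior densities are therefore uniformly bounded and continuous in $\rho$, and $w$ is continuous. By Lemma \ref{lem:fix}, some $\tau^\rho$ is certified by $r_E$. Call it $\tau^E$.

Now take a sequence of events with $0<p_0(E)\to0$. Eventually $S$ contains every signal with $q_s>0$. Whatever $\rho$ is, $\E_0|\pi^\rho(s|\cdot)-\pi(s|\cdot)|\le p_0(E)$. Hence $q_s^\rho\to q_s$, and the densities of $p_s^\rho$ stay bounded and converge in $L^1(p_0)$ to that of $p_s$. It follows that $V(\tau^E)\to V(\tau)$ and $C(\tau^E)\to C(\tau)$.

Since $\tau$ was arbitrary, the supremum of $V-g_kC$ over $X_{r_E}$ tends to $W(g_k)$ for every $k$. Lemma \ref{lem:iron} gives $\Pi^M(X_{r_E})\to\Pi^M$, and Proposition \ref{prop:cert} gives $\Pi^+\ge\Pi^M$. Taking $U_1=0$ in \eqref{eq:t} yields $t\le\theta_1c$.
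\end{proof}

The theorem equates suprema, and we do not claim that the results-based supremum is attained. The error can, however, be made explicit.

\begin{example}\label{ex:entropy}
Take the entropy cost and any event with $p_0(E)=\varepsilon\in(0,1)$. For instance, $\omega$ may be a vaccine's efficacy and $E$ a narrow range of efficacies. The principal can respond to each signal of $\tau^\rho$ as she did under $\tau$, so
\begin{equation}\label{eq:value}
V(\tau^\rho)\ge V(\tau)-\varepsilon .
\end{equation}
Let $J$ be $1-\varepsilon$ times the mutual information between signal and state conditional on $\omega\notin E$. It does not depend on $\rho$. Let $I(\rho)$ be the mutual information between the signal of $\tau^\rho$ and the indicator of $E$, which is at most the entropy of that indicator. The chain rule gives
\begin{equation}\label{eq:chain}
C(\tau^\rho)=J+I(\rho),\qquad J\le C(\tau),\qquad 0\le I(\rho)\le\varepsilon\log(e/\varepsilon).
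\end{equation}
Since $\sum_kf_kg_k=\theta_1$, contracts that bet on $E$ give
\begin{equation}\label{eq:explicit}
\Pi^M-\Pi^+\le\varepsilon+\theta_1\,\varepsilon\log(e/\varepsilon).
\end{equation}
This holds for finite and infinite $\Omega$. The event need not have any relation to the decision.
\end{example}

\begin{remark}
Theorem \ref{thm:main} does not rely on favorable tie-breaking. Let $P(\tau)=V(\tau)-\E_\tau[t]$, and replace $t$ by the nonnegative contract $(1-\delta)t+\delta v$, where $0<\delta<1$. This adds $\delta P(\tau)$ to the researcher's payoff and leaves the principal $(1-\delta)P(\tau)$. Since $\tau_k$ was optimal under $t$, any experiment within $\delta^2$ of optimal for type $k$ now has $P(\tau)\ge P(\tau_k)-\delta$.
\end{remark}

Researchers may also differ in which questions they find hard. Suppose that type $k$ has cost $C_k(\tau)=\E_\tau[c_k]$, where $c_1,\dots,c_N$ are unrelated functions that each satisfy our assumptions on $c$. Define IC and IR with $C_k$ in place of $\theta_kC$.

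\begin{theorem}\label{thm:general}
Let the prior be rich, and let $(\tau_k,T_k)_k$ be IC and IR for these costs. Let $B>c_j(p)$ for all $j$ and all $p\in\bigcup_k\supp\tau_k$. For every $\varepsilon>0$ there is a results-based contract $t\ge-B$ with optimal responses under which the principal loses at most $\varepsilon$ relative to $(\tau_k,T_k)_k$. Each type's payment is nonnegative and constant across the results of his experiment.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The proof is in Appendix \ref{app:A}.
\end{proof}

\subsection{Finitely many states}

We return to the costs $\theta_kC$ and let $\Omega$ be finite. There may now be no unlikely event. If fines are allowed, any direction in which the principal does not need to learn can take its place.

\begin{theorem}\label{thm:plane}
Let $\Lambda$ be a nonconstant affine function on $\Delta(\Omega)$ with $\Lambda(p_0)=0$. Let $Y$ be the set of experiments supported in the hyperplane $\{\Lambda=0\}$. Then $\Pi^R\ge\Pi^M(Y)$.
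\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Choose $d\in\R^\Omega$ whose coordinates sum to zero and along which $\Lambda$ has slope one. For $\delta>0$, consider the gauge $r_\delta=1+\Lambda/\delta$. Take $\tau\in Y$ whose posteriors $p_s$ have full support and probabilities $q_s>0$. Keep these probabilities and set
\[
p_s^\rho=p_s+\delta\,(\rho_s/q_s-1)\,d .
\]
For small $\delta$, these are beliefs for every distribution $\rho$ over signals. They average to $p_0$, and $q_sr_\delta(p_s^\rho)=\rho_s$. Lemma \ref{lem:fix} gives an experiment certified by $r_\delta$, and its value and cost tend to those of $\tau$ as $\delta\to0$. Any experiment in $Y$ is a limit of such $\tau$, since we can shrink its posteriors toward $p_0$. Lemma \ref{lem:iron} now gives $\liminf_{\delta\to0}\Pi^M(X_{r_\delta})\ge\Pi^M(Y)$. Apply Proposition \ref{prop:cert}.
\end{proof}

The payments actually made under these contracts are nonnegative. The fines that deter other results can grow like $1/\delta$.

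\begin{corollary}\label{cor:plane}\hfill
\begin{enumerate}
\item If the posteriors used by an optimal methods-based contract do not affinely span $\Delta(\Omega)$, then $\Pi^R=\Pi^M$.
\item For any divergence cost and any states $\omega\ne\omega'$,
\[
\Pi^M-\Pi^R\le\frac{2p_0(\omega)p_0(\omega')}{p_0(\omega)+p_0(\omega')}\,\max_a|u_a(\omega)-u_a(\omega')| .
\]
In particular $\Pi^M-\Pi^R\le1/n$, and $\Pi^R=\Pi^M$ if two states have the same payoffs.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
The first statement is immediate. For the second, take any signal structure and replace $\pi(\cdot|\omega)$ and $\pi(\cdot|\omega')$ by their prior-weighted average. All posteriors then lie in the hyperplane $x(\omega)=x(\omega')$. Signal probabilities are unchanged, so the cost does not rise, by Jensen's inequality. If the principal keeps her action $a_s$ after each signal, her decision payoff falls by
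\[
\frac{p_0(\omega)p_0(\omega')}{p_0(\omega)+p_0(\omega')}\sum_s[\pi(s|\omega)-\pi(s|\omega')]\,[u_{a_s}(\omega)-u_{a_s}(\omega')].
\]
This is at most the stated bound. Apply Lemma \ref{lem:iron} and Theorem \ref{thm:plane}. Finally, the harmonic mean of the two smallest prior probabilities is at most $1/n$.
\end{proof}

Under a divergence cost, Yoder's equivalence of values therefore holds for every decision problem once the state includes a single payoff-irrelevant coin toss.

\subsection{The worst-case loss}

Fix the entropy cost. Let $L_n$ be the supremum of $\Pi^M-\Pi^R$ over all priors on $n$ states, all decision problems with payoffs in $[0,1]$, and all finite type distributions. Let $L_n^+$ be the same supremum of $\Pi^M-\Pi^+$.

\begin{theorem}\label{thm:rates}
There is a constant $\kappa>0$ such that, for all sufficiently large $n$,
\[
\frac{\kappa}{n}\le L_n\le\frac1n\qquad\text{and}\qquad\frac{\kappa}{\sqrt n}\le L_n^+\le\frac{25}{\sqrt n}.
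\]
The upper bounds hold for every $n\ge2$. The lower bounds hold already for a uniform prior and two equally likely types.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
The proof is in Appendix \ref{app:A}.
\end{proof}

The two rates have different sources. By Theorem \ref{thm:plane}, a loss of order $1/n$ requires every direction in the simplex to be worth that much, and we use random payoffs to arrange this. Under limited liability, the loss comes from the bounded size of the bets the researcher can cover, and two actions suffice. That example has cost parameters of order $\sqrt n$. If $\theta_1$ stays bounded, \eqref{eq:explicit} gives the smaller bound $O(\log n/n)$.

\appendix

\section{Proofs Omitted from Main Text}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:iron}]
Write $z_k=C(\tau_k)$ and $z_0=0$. IC implies $z_1\le\dots\le z_N$. The IR constraint of type $1$ and the constraints that type $k$ not imitate type $k-1$ give
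\[
T_k\ge\sum_{i\le k}\theta_i(z_i-z_{i-1}).
\]
Conversely, if $z$ is nondecreasing, setting $T_k$ equal to this bound gives an IC and IR contract with $U_1=0$. The least expected payment is thus $\sum_k\theta_kF_k(z_k-z_{k-1})$, where $F_k=\sum_{j\ge k}f_j$ and $F_{N+1}=0$.

Let $G$ be the greatest convex function on $[0,1]$ with $G(0)\le0$ and $G(F_k)\le\theta_kF_k$ for all $k$. Let $g_k$ be its slope on $[F_{k+1},F_k]$. We have $G(0)=0$, $G(1)=\theta_1$ and $G(y)\ge\theta_Ny$. So $g_1\ge\dots\ge g_N\ge\theta_N$ and $\sum_kf_kg_k=\theta_1$. Summation by parts gives
\[
\sum_k\theta_kF_k(z_k-z_{k-1})\ge\sum_kG(F_k)(z_k-z_{k-1})=\sum_kf_kg_kz_k .
\]
This proves the upper bound on $\Pi^M(Y)$.

If $G(F_k)<\theta_kF_k$, then $k\ge2$ and $g_k=g_{k-1}$. So the last display is an equality whenever types with equal $g_k$ have equal $z_k$. Given a finite nonempty $Y'\subseteq Y$, assign to type $k$ a maximizer of $V-g_kC$ over $Y'$, using the same maximizer for equal $g_k$. Adding the two optimality inequalities for adjacent types shows that $z$ is nondecreasing. The resulting contract earns $\sum_kf_k\max_{Y'}[V-g_kC]$. Take the supremum over $Y'$. The formula for two types follows by computing $G$.
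\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\delta\in(0,1)$.

\textbf{Step 1. Certifying all costs at once.} There are disjoint events $E_1,\dots,E_N$ of positive probability whose union has arbitrarily small probability. To obtain them, take $N$ small events of positive probability, each less than a third as likely as the one before, and remove from each all the later ones.

Fix one of the given experiments, with signal set $S$. For $\rho=(\rho_1,\dots,\rho_N)\in\Delta(S)^N$, let $\tau^\rho$ draw its signal from $\rho_j$ on $E_j$ and leave the signal structure unchanged elsewhere. As in the proof of Theorem \ref{thm:main}, if the events are small enough, then for every $\rho$ we have $q_s^\rho>0$ and $c_j(p_s^\rho)\le B$, and $V$ and all $C_j$ change by at most $\delta^2$. The map that sends $\rho$ to the array with entries
\[
q_s^\rho\Big(1+\frac{C_j(\tau^\rho)-c_j(p_s^\rho)}{B}\Big)
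\]
is then a continuous map of $\Delta(S)^N$ into itself. Take a fixed point, and recall that $\rho_{js}=q_s^\rho r_{E_j}(p_s^\rho)$. Doing this for each $\tau_k$, with the same events, gives experiments $\tau_k'$ such that
\begin{equation}\label{eq:all}
c_j(p)+B\,(r_{E_j}(p)-1)=C_j(\tau_k')\qquad\text{for all $j$ and all }p\in\supp\tau_k' .
\end{equation}

\textbf{Step 2. Repricing.} Following \citet{MP2017}, we give the researcher a small share of the profit. Let $P_k=V(\tau_k)-T_k$ and $M=1+\max_kT_k$. Offer $\tau_k'$ at the price $T_k'=T_k+\delta(P_k+M)$, and let each type choose a favorite item. Type $k$ obtains $U_k'\ge\delta-\delta^2\ge0$, since item $k$ is available. If he chooses item $i$, then
\[
T_i-C_k(\tau_i)+\delta P_i\ge T_k-C_k(\tau_k)+\delta P_k-2\delta^2 .
\]
The original IC constraint now gives $P_i\ge P_k-2\delta$. The principal's loss is therefore $O(\delta)$.

\textbf{Step 3. The schedule.} Set
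\[
t(p)=\min_j\{U_j'+c_j(p)+B(r_{E_j}(p)-1)\}\ \ge\ -B .
\]
Type $j$ earns at most $U_j'$ from any experiment. If some type chooses item $i$, then \eqref{eq:all} gives $t=\min_j\{U_j'+C_j(\tau_i')\}=T_i'\ge0$ on its support. So each type attains his bound with his chosen item. Take $\delta$ small.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:rates}]
Corollary \ref{cor:plane} gives $L_n\le1/n$. We show that $\Pi^M-\Pi^+\le25\sqrt\eta$. Let $E=\{\omega^*\}$ have probability $\eta$. By Lemma \ref{lem:iron} and Proposition \ref{prop:cert}, it suffices to find, for every $g>0$, an experiment in $X_{r_E}$ at which $V-gC$ is within $25\sqrt\eta$ of $W(g)$.

By the logit formula of \citet{MM2015}, $W(g)$ is attained by an experiment $\tau$ whose signals are actions, used with probabilities $q_a>0$, and whose posterior densities are
\[
x_a=e^{u_a/g}/Z,\qquad Z=\sum_bq_be^{u_b/g}.
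\]
Write $C=C(\tau)$, and define $\tau^\rho$ by \eqref{eq:overwrite}. If $g\le1$, then \eqref{eq:value} and \eqref{eq:chain} show that a certified $\tau^\rho$ loses at most $\eta+\eta\log(e/\eta)\le3\sqrt\eta$.

Now let $g>1$. Then $e^{-1/g}\le x_a\le e^{1/g}$. Since $\varphi(y)\le(y-1)^2$, we have $\varphi(x_a)\le3/g^2$, and hence $C\le3/g^2$.

\textbf{Case 1: $gC\le9\sqrt\eta$.} Substituting $u_a=g\log x_a+g\log Z$ gives $W(g)=g\,\E_0\log Z$. Also $v(p_0)\ge\sum_aq_a\E_0u_a$ and $\E_0x_a=1$. Therefore
\[
W(g)-v(p_0)\le g\sum_aq_a\E_0[x_a-1-\log x_a]\le e\,gC\le25\sqrt\eta .
\]
The middle step uses $y-1-\log y\le e\,\varphi(y)$ for $y\ge1/e$. This holds because both sides vanish with their derivatives at $1$, and $y^{-2}\le e/y$. So the uninformative experiment suffices.

\textbf{Case 2: $gC>9\sqrt\eta$.} Put $K=1/(g\sqrt\eta)$. Since $C\le3/g^2$, we have $K>3$. The compact convex set
\[
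R=\{\rho:\rho_a\le Kq_a\text{ for all }a\}
\]
of signal distributions contains $\rho^*=\pi(\cdot|\omega^*)$, and $\tau^{\rho^*}=\tau$. Let $\bar q$ be the distribution of the signal conditional on $\omega\ne\omega^*$, so that $\bar q_a\ge q_a/e$. Mutual information is at most the average relative entropy of the conditional signal distributions from any fixed distribution. Hence, for $\rho\in R$,
\[
0\le I(\rho)\le\eta\KL(\rho\,\|\,\bar q)\le\eta\log(eK)\le\eta K=\sqrt\eta/g .
\]
By \eqref{eq:chain}, $|C(\tau^\rho)-C|\le\sqrt\eta/g$ on $R$. In particular $C(\tau^\rho)\ge8\sqrt\eta/g$.

The function $m\mapsto m\,\E_0\varphi(\pi^\rho(a|\cdot)/m)$ is minimized at $m=q_a^\rho$, where it equals $w_a(\rho)$. Evaluating it at $m=q_a$ gives
\[
w_a(\rho)\le q_a\,(3/g^2+\eta K^2)=4q_a/g^2 .
\]
So $w_a(\rho)/C(\tau^\rho)\le Kq_a/2$, and $\rho\mapsto w(\rho)/C(\tau^\rho)$ maps $R$ continuously into itself. At a fixed point, $\tau^\rho$ is certified. By \eqref{eq:value}, it loses at most $\eta+\sqrt\eta$.
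\end{proof}

\noindent\textbf{Contracts with a small loss}

\medskip
\noindent For the lower bounds, take the uniform prior, the entropy cost and two equally likely types. Write $\delta=\theta_1-\theta_2$. Our examples have payoffs bounded by an absolute constant. Shifting the payoffs, and rescaling payoffs and types by a common factor, puts the payoffs in $[0,1]$ and changes the loss only by that factor.

The first lemma combines the supporting hyperplane argument of \citet{Y2022} and \citet{W2025} with a decomposition of the loss.

\begin{lemma}\label{lem:loss}
Let $t$ have optimal responses $\tau_1,\tau_2$, which give the researcher $U_1,U_2$ and the principal $\Pi^M-\ell$. There are affine functions $s_k\ge t-\theta_kc$ with $s_k(p_0)=U_k$. The function $H=(s_2-s_1)/\delta$ satisfies $H\ge c$ on $\supp\tau_1$ and $H\le c$ on $\supp\tau_2$. With $D_k=W(g_k)-V(\tau_k)+g_kC(\tau_k)\ge0$,
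\begin{equation}\label{eq:loss}
2\ell=D_1+D_2+2U_1+\delta\,\E_{\tau_1}|H-c| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:loss}]
The concave envelope of $t-\theta_kc$ is at most $U_k$ at the interior point $p_0$. It is therefore finite and has a supporting affine function at $p_0$. Adding a nonnegative constant gives $s_k$. If type $k$ accepts, then $s_k=t-\theta_kc$ on $\supp\tau_k$, and the other type's inequality gives the claim about $H$. If type $k$ rejects, then $U_k=0$ and $\supp\tau_k=\{p_0\}$, and the claim follows from $H(p_0)=(U_2-U_1)/\delta$.

The principal earns $\frac12\sum_k[V(\tau_k)-\theta_kC(\tau_k)-U_k]$. Substitute
\[
U_2=U_1+\delta H(p_0)=U_1+\delta C(\tau_1)+\delta\,\E_{\tau_1}|H-c|,
\]
and use $g_1=\theta_1+\delta$ and $g_2=\theta_2$.
\end{proof}

The second lemma shows that a nearly optimal experiment has nearly optimal posteriors.

\begin{lemma}\label{lem:stable}
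Fix $g>0$, $\lambda\in\R$, $\mu\in(0,2]$ and $A'\subseteq A$. Suppose that:
\begin{enumerate}
\item for $a\in A'$, the function $y_a=e^{(u_a-\lambda)/g}$ is a density bounded by $2$, and some mixture of these densities is the prior;
\item for $a\notin A'$, $\log\E_0e^{(u_a-\lambda)/g}\le-\mu$.
\end{enumerate}
Let $\tau$ satisfy $V(\tau)-gC(\tau)=W(g)-g\varepsilon$. Each posterior density $x$ in its support can be given a label $a=a(x)\in A'$ such that $z(\omega):=\E_\tau|x(\omega)-y_a(\omega)|$ satisfies
\[
\|z\|^2\le\frac{12\varepsilon}{\mu},\qquad
\E_\tau|c(x)-c(y_a)|\le\varepsilon+\|z\|\max_{a\in A',\,\omega}|\log y_a(\omega)|+\frac{\varepsilon\log n}{\mu}.
\]
The last term can be omitted if $A'=A$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
For every action, let $M_a=\E_0e^{(u_a-\lambda)/g}$ and $\tilde y_a=e^{(u_a-\lambda)/g}/M_a$. Then
\[
\langle u_a,x\rangle-gc(x)=\lambda-g\KL(x\,\|\,\tilde y_a)+g\log M_a .
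\]
It follows that $W(g)=\lambda$. Choose an optimal action at each $x$. If it lies in $A'$, use it as the label and call $x$ \emph{regular}. Otherwise use any label in $A'$. If $P$ is the probability that $x$ is not regular, the identity gives
\[
\E_\tau[\KL(x\,\|\,y_a)\mathbf 1_{\{x\text{ regular}\}}]+\mu P\le\varepsilon .
\]
The squared Hellinger distance $\|\sqrt x-\sqrt{y_a}\|^2$ is at most $\KL(x\,\|\,y_a)$ and at most $2$. So its mean is at most $2\varepsilon/\mu$. In every state, $\E_\tau(\sqrt x+\sqrt{y_a})^2\le2\,\E_\tau[x+y_a]\le6$. The Cauchy--Schwarz inequality gives $z^2\le6\,\E_\tau(\sqrt x-\sqrt{y_a})^2$, and averaging over states proves the first bound.

For the second bound, use $c(x)-c(y_a)=\KL(x\,\|\,y_a)+\langle x-y_a,\log y_a\rangle$ when $x$ is regular. Otherwise use $0\le c\le\log n$.
\end{proof}

We will use two consequences of the definition of $z$. If $q_a$ is the probability of label $a$ and $h\in\R^\Omega$, then
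\begin{equation}\label{eq:z}
\Big\|\sum_aq_a(y_a-1)\Big\|\le\|z\|,\qquad \E_\tau|\langle h,x-y_a\rangle|\le\|h\|\,\|z\| .
\end{equation}

\begin{proof}[Proof of the lower bound on $L_n^+$]
Let $\xi:\Omega\to\{-1,0,1\}$ have mean zero and vanish in at most one state. Put
\[
\sigma=\frac1{8\sqrt n},\qquad y_+=1+2\sigma\xi,\qquad y_-=1-\sigma\xi,\qquad \theta_1=17\sqrt n,\qquad\theta_2=\sqrt n .
\]
There are two actions, with payoffs $u_\pm=g_1\log y_\pm$. These are bounded uniformly in $n$. Suppose that along a subsequence there are contracts $t\ge0$ with loss $\ell=o(n^{-1/2})$. We derive a contradiction.

\textbf{Step 1. $H$ must be steep.} By \eqref{eq:loss}, the quantities $D_1/g_1$, $U_1/\theta_1$ and $\E_{\tau_1}|H-c|$ are all $o(\sigma^2)$. Lemma \ref{lem:stable} applies to $\tau_1$ with $g=g_1$, $\lambda=0$, $\mu=2$ and $A'=A$. It gives $\|z\|=o(\sigma)$ and $\E_{\tau_1}|H(x)-c(y_a)|=o(\sigma^2)$.

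By \eqref{eq:z}, $2q_+-q_-\to0$, so $q_+\to1/3$. Let $\bar x_a$ be the mean posterior with label $a$. Then $\|\bar x_a-y_a\|\le\|z\|/q_a=o(\sigma)$, and $H(\bar x_a)=c(y_a)+o(\sigma^2)$. A Taylor expansion gives $c(y_+)\sim2\sigma^2$ and $c(y_-)\sim\sigma^2/2$. Hence
\[
H(p_0)\sim\sigma^2,\qquad H(\bar x_+)-H(\bar x_-)\sim\tfrac32\sigma^2,\qquad\|\bar x_+-\bar x_-\|\sim3\sigma .
\]
Identify an affine function with the vector of its values at the degenerate beliefs, so that $H(x)=\langle H,x\rangle$. The Cauchy--Schwarz inequality gives $\|H\|\ge(\frac12-o(1))\sigma$.

\textbf{Step 2. Limited liability makes $H$ flat.} Let $b_k=s_k/\theta_k$. Since $t\ge0$, we have $\langle b_k,x\rangle+c(x)\ge0$ for every density $x$. Taking $x$ proportional to $e^{-b_k}$ gives $\E_0e^{-b_k}\le1$. With $\psi(y)=e^{-y}-1+y\ge0$, this reads
\[
\E_0\psi(b_k)\le U_k/\theta_k .
\]
The right side is $o(\sigma^2)$ for $k=1$. Since $b_2=16H+17b_1$, it is asymptotic to $16\sigma^2=1/(4n)$ for $k=2$. So in every state $\psi(b_k)\le\frac14+o(1)<1/e=\psi(1)$, which implies $b_k\le1$.

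The ratio $\psi(y)/y^2=\int_0^1(1-w)e^{-wy}\,dw$ is decreasing, so $\psi(y)\ge y^2/3$ for $y\le1$. Thus $\|b_1\|=o(\sigma)$ and $\|b_2\|^2\le(48+o(1))\sigma^2$. But Step 1 and $b_2=16H+17b_1$ give $\|b_2\|^2\ge(64-o(1))\sigma^2$, a contradiction.
\end{proof}

\noindent\textbf{A random decision problem}

\medskip
\noindent The next lemma is a variant of known Kashin-type estimates \citep{K1977,LPRTV2005}. We include a proof.

\begin{lemma}\label{lem:matrix}
There are constants $0<\gamma<1<\Gamma$ with the following property. Let $Q$ be an $M\times d$ matrix with independent entries uniform on $[-1,1]$, where $d\le3M/4$. Let $Z\subseteq\R^M$ be a fixed subspace of dimension at most two. With probability tending to one as $M\to\infty$,
\[
|Qy|_2\le\Gamma\sqrt M\,|y|_2\quad\text{and}\quad|Qy-l|_1\ge\gamma M\,|y|_2\qquad\text{for all }y\in\R^d,\ l\in Z .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
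The first inequality is the standard operator norm bound for matrices with independent, centered, bounded entries \citep[Theorem 4.4.5]{V2018}. Suppose that it holds, so $|Qy|_1\le\Gamma M|y|_2$. If the second fails for a unit vector $y$ and some $l$, then $|l|_1\le2\Gamma M$.

Fix a $(\gamma/\Gamma)$-net of the unit sphere, and a $\gamma M$-net in $|\cdot|_1$ of $\{l\in Z:|l|_1\le2\Gamma M\}$. The usual volume bound lets us choose them with at most $(5\Gamma/\gamma)^{d+2}$ pairs in total. Some pair must satisfy $|Qy-l|_1\le3\gamma M$.

Every hyperplane section of the unit cube has volume at most $\sqrt2$ \citep{B1986}. So for a fixed unit vector $y$, the independent coordinates of $Qy$ have densities bounded by one. The probability for a fixed pair is then at most the volume of an $|\cdot|_1$-ball of radius $3\gamma M$, which is $(6\gamma M)^M/M!\le(6e\gamma)^M$. The union bound $(5\Gamma/\gamma)^{3M/4+2}(6e\gamma)^M$ tends to zero if $\gamma$ is small enough.
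\end{proof}

\begin{proof}[Proof of the lower bound on $L_n$]\hfill

\textbf{Step 1. Directions of learning.} Let $A$ be the disjoint union of $A_1$ and $A_2$, each of size $m=\lfloor3n/4\rfloor$. Let $\xi$ be uniform on $[-1,1]$, and let the $\xi_a(\omega)$ be independent copies of it. Subtract from each $\xi_a$ its mean over states. Then, within each $A_k$, subtract the average of the resulting functions. This gives functions $\zeta_a$ with $\E_0\zeta_a=0$ and $\sum_{a\in A_k}\zeta_a=0$. For each large $n$ we can fix a realization so that the following hold.
\begin{enumerate}
\item[(P1)] $|\zeta_a|\le3/2$, and $\max_a|\E_0\phi(\zeta_a)-\E\phi(\xi)|\to0$ for every continuous $\phi$ on $[-3/2,3/2]$.
\item[(P2)] $\|\sum_{a\in A_k}w_a\zeta_a\|\ge\gamma|w-\bar w|_2$ for every $w\in\R^{A_k}$, where $\bar w$ is the constant vector with the same sum as $w$.
\item[(P3)] If $\E_0h=0$ and $\beta=\|h\|/\sqrt n$, then
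\[
\sum_{a\in A}\langle h,\zeta_a\rangle^2\le2m\Gamma^2\beta^2,\qquad\sum_{a\in A}|\langle h,\zeta_a\rangle|\ge2m\gamma\beta .
\]
\end{enumerate}
For (P1), use the Hoeffding and Dvoretzky--Kiefer--Wolfowitz inequalities with a union bound. With probability tending to one, every $|\zeta_a(\omega)-\xi_a(\omega)|$ is at most $n^{-1/3}$, and the empirical distribution function of every $\xi_a$ is within $n^{-1/3}$ of the uniform one.

For (P2), the sum differs from $\sum_a(w_a-\bar w_a)\xi_a$ by a constant function. Apply Lemma \ref{lem:matrix} with $M=n$ and $d=m$, and use $\|\cdot\|\ge|\cdot|_1/n$.

For (P3), apply the lemma with $M=2m$, $d=n$ and $y=h/n$, so that $|y|_2=\beta$. Let $Z$ consist of the vectors that are constant on each $A_k$. The vector $(\langle h,\zeta_a\rangle)_a$ is the orthogonal projection of $(\langle h,\xi_a\rangle)_a$ onto $Z^\perp$.

\textbf{Step 2. Payoffs and types.} The function $\bar c(\sigma)=\E\varphi(1+\sigma\xi)$ is continuous and strictly increasing on $[0,1/2]$. Put $b=\bar c(1/2)\le1$ and $\nu=(b-\bar c(1/4))/2$. Fix $\alpha$ with
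\begin{equation}\label{eq:alpha}
0<\alpha<\nu/3,\qquad\sqrt\alpha<\gamma\nu/(24\Gamma).
\end{equation}
Choose $\sigma'\in(1/4,1/2)$ with $\bar c(\sigma')=b-\alpha$, and a set $A_0\subseteq A_1$ of size $\lfloor\alpha m\rfloor$. Define
\[
y_a=1+\sigma_a\zeta_a,\qquad
\sigma_a=\begin{cases}1/4&a\in A_0,\\ \sigma'&a\in A_1\setminus A_0,\\ 1/2&a\in A_2.\end{cases}
\]
These densities take values in $[1/4,7/4]$, and $c(y_a)=\bar c(\sigma_a)+o(1)$ uniformly in $a$. On each $A_k$, take probabilities $q_a^*$ proportional to $1/\sigma_a$. Then
\[
\sum_{a\in A_k}q_a^*y_a=1,\qquad\frac1{4m}\le q_a^*\sigma_a\le\frac1{2m},\qquad\alpha-o(1)\le\sum_{a\in A_0}q_a^*\le2\alpha .
\]

Let $\theta_2=1$ and $\theta_1=1+\delta$, so that $g_2=1$ and $g_1=1+2\delta$. Set $\lambda_1=0$, $\lambda_2=2\delta(b-\alpha/2)$, and
\[
u_a=g_k\log y_a+\lambda_k\qquad\text{for }a\in A_k .
\]
The function $w\mapsto\log\E(1+\sigma\xi)^w$ vanishes at $w=1$ and has derivative $\bar c(\sigma)$ there. By (P1), uniformly in $a$,
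\begin{align*}
\log\E_0e^{(u_a-\lambda_2)/g_2}&=2\delta[\bar c(\sigma_a)-b+\alpha/2]+O(\delta^2)+o(1)&&\text{for }a\in A_1,\\
\log\E_0e^{(u_a-\lambda_1)/g_1}&=-2\delta b+2\delta(b-\alpha/2)+O(\delta^2)+o(1)&&\text{for }a\in A_2.
\end{align*}
In both lines the term linear in $\delta$ is at most $-\alpha\delta$. Fix a small $\delta$, independent of $n$. For large $n$, Lemma \ref{lem:stable} then applies to each type $k$, with $(g,\lambda,A')=(g_k,\lambda_k,A_k)$ and $\mu=\alpha\delta/2$.

\textbf{Step 3. Consequences of a small loss.} Suppose that along a subsequence there are contracts with loss $\ell=o(1/n)$. By Lemmas \ref{lem:loss} and \ref{lem:stable}, for $k=1,2$,
\begin{equation}\label{eq:small}
\|z_k\|=o(n^{-1/2}),\qquad\E_{\tau_k}|c(x)-\bar c(\sigma_a)|=o(1),\qquad\E_{\tau_1}|H-c|=o(1).
\end{equation}
Let $q$ be the distribution of labels on $A_k$. By \eqref{eq:z} and (P2), the vector $(q_a\sigma_a)_a$ is within $o(n^{-1/2})$ of a constant vector in $|\cdot|_2$. So $q$ is within $o(n^{-1/2})$ of a multiple of $q^*$. Summing coordinates shows that the multiple is $1+o(1)$. Since $|q^*|_2=O(n^{-1/2})$, we get $|q-q^*|_2=o(n^{-1/2})$, and hence $|q-q^*|_1=o(1)$.

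Write $H(x)=H_0+\langle h,x\rangle$ with $\E_0h=0$, and put $\beta=\|h\|/\sqrt n$. For every $A''\subseteq A_k$,
\begin{equation}\label{eq:transfer}
\E_{\tau_k}\big[|H-H_0|\,\mathbf 1_{\{a\in A''\}}\big]=\sum_{a\in A''}q_a^*\sigma_a|\langle h,\zeta_a\rangle|+o(1)\beta .
\end{equation}
Indeed, replacing $x$ by $y_a$ changes the left side by at most $\|h\|\,\|z_k\|$, by \eqref{eq:z}. Replacing $q$ by $q^*$ then changes it by at most $|q-q^*|_2\sqrt{2m}\,\Gamma\beta$, by (P3).

\textbf{Step 4. $H$ must be flat.} By \eqref{eq:small},
\[
H_0=\E_{\tau_1}[H]\ge(b-\alpha)(1-2\alpha)-o(1)\ge b-3\alpha-o(1).
\]
Moreover $\E_{\tau_k}(H-b)_+=o(1)$ for both types. This follows from \eqref{eq:small}, together with $H\le c$ on $\supp\tau_2$ when $k=2$. Since $H$ has mean $H_0$ under both experiments,
\[
\E_{\tau_k}|H-H_0|=2\,\E_{\tau_k}(H-H_0)_+\le6\alpha+o(1).
\]
Add these two bounds, and use \eqref{eq:transfer} and the second part of (P3). We obtain $(\gamma/2-o(1))\beta\le12\alpha+o(1)$, so
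\begin{equation}\label{eq:beta}
\beta\le24\alpha/\gamma+o(1).
\end{equation}

\textbf{Step 5. $H$ must be steep.} By \eqref{eq:small}, $H$ is close in mean to $\bar c(1/4)=b-2\nu$ on posteriors with labels in $A_0$. Also $H_0\ge b-\nu-o(1)$. So the left side of \eqref{eq:transfer} with $A''=A_0$ is at least $\alpha\nu-o(1)$. By the Cauchy--Schwarz inequality, the first part of (P3) and \eqref{eq:beta}, the right side is at most
\[
\frac1{2m}\sqrt{\alpha m}\,\sqrt{2m}\,\Gamma\beta+o(1)\le\frac{24\Gamma\alpha^{3/2}}{\gamma}+o(1).
\]
This contradicts \eqref{eq:alpha}. Hence $\liminf_nnL_n>0$, which completes the proof of Theorem \ref{thm:rates}.
\end{proof}

\section{Relation to strong $c$-monotonicity in Wang (2025)}\label{app:B}

Let $\Omega$ be finite, and suppose that each $\tau_k$ has $n$ affinely independent posteriors. Let $H_k$ be the affine function that agrees with $c$ on $\supp\tau_k$. Strong $c$-monotonicity requires, for all $i<j$, that the average
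\[
\sum_{k=i}^{j-1}\frac{\theta_k-\theta_{k+1}}{\theta_i-\theta_j}\,H_k
\]
lie above $c$ on $\supp\tau_i$ and below $c$ on $\supp\tau_j$. Theorem 2 of \citet{W2025} shows that this is necessary and sufficient for a results-based contract to replicate a given optimal methods-based contract exactly.

If every $\tau_k$ is certified by $r$, then $H_k=C(\tau_k)\,r$. If the costs are also nondecreasing in $k$, the average equals $\bar C\,r$ for some $\bar C$ between $C(\tau_i)$ and $C(\tau_j)$. Both inequalities follow. The constant gauge $r\equiv1$ certifies exactly the symmetric experiments, and in that case this observation is Proposition 4 of \citet{W2025}.

Our results are therefore consistent with Wang's characterization. Making an experiment symmetric may require a large change in the information it provides. Certifying it with a suitable nonconstant gauge requires a change only on one unlikely event, or in one direction that the principal does not use.

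\end{document}
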